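\documentclass{amsart}
\usepackage{times,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}

\begin{document}
\title[Noncoercive sums of squares by the triangle inequality]{Positive definite noncoercive sums of squares by way of the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{12D15, 11E25, 35J30}

\begin{abstract}
A short proof is given of Verchota's theorem that there are positive
definite quartic and sextic sums of squares in every representation
of which the squared forms have a nontrivial complex root in common.
It rests on the case of equality in the triangle inequality, and it
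lowers the number of variables for quartics from six to five, the
least possible.
\end{abstract}
\maketitle

\section{Introduction}\label{Introduction}

Let $\Sigma_{n,2d}$ be the cone of \textit{forms} (homogeneous
polynomials) of degree $2d$ in $\Real[x_1,\ldots,x_n]$ that can be
written as a \textit{sum of squares} ($sos$)
\begin{equation}\label{sos}
f=q_1^2+\cdots+q_r^2,\qquad q_k\in\Real[x_1,\ldots,x_n].
\end{equation}
When $f$ is \textit{positive definite} ($pd$), that is, positive on
$\Real^n\setminus\{\mathbf 0\}$, the origin is the only real point at
which all the $q_k$ vanish. G. C. Verchota \cite{Ver07} raised the
following question.
\begin{equation}\label{question}
\parbox{.84\textwidth}{\textit{Given a positive definite $sos$, can
the representation \eqref{sos} be chosen so that the origin is also
the only complex point at which all the $q_k$ vanish?}}
\end{equation}
The choice matters. The single square $(x_1^2+x_2^2)^2$ vanishes at
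$(1,i)$, but the three squares $x_1^4$, $2x_1^2x_2^2$, $x_2^4$ of its
expansion vanish together only at the origin.

The question comes from elliptic boundary value problems. Let
$q_1,\ldots,q_r$ be real forms of degree $d$ and let
$\Omega\subset\Real^n$ be a smooth bounded domain. By a theorem of
N. Aronszajn and K. T. Smith \cite{Agm65}, the \textit{coercive
estimate}
\begin{equation}\label{estimate}
\|\varphi\|^2_{W^{d,2}(\Omega)}\leq
C\Big(\sum_k\|q_k(\partial)\varphi\|^2_{L^2(\Omega)}
+\|\varphi\|^2_{L^2(\Omega)}\Big)
\end{equation}
holds, with $C$ independent of $\varphi\in W^{d,2}(\Omega)$, exactly
when the $q_k$ have no common root in
$\mathbb C^n\setminus\{\mathbf 0\}$. This explains the terminology,
and plays no part in the proofs.

\begin{defn}
A form $f\in\Sigma_{n,2d}$ is \emph{coercive} if in at least one
representation \eqref{sos} the $q_k$ have no common root in
$\mathbb C^n\setminus\{\mathbf 0\}$. Otherwise it is
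\emph{noncoercive}.
\end{defn}

Verchota answered \eqref{question} in the negative for quartics in
$n\geq6$ variables and for sextics in $n\geq4$ variables
\cite[Theorems 1.4 and 1.6]{Ver07}. He perturbs two forms of
M. D. Choi and T. Y. Lam until they become sums of squares, and proves
that the resulting forms have unique Gram matrices by row reducing a
$20\times21$ and a $27\times28$ matrix, each depending on a parameter.
He then introduces further variables and studies the principal minors
of the enlarged Gram matrices. More recently S. Laplagne and
M. Valdettaro \cite[Example 6.1]{LV20} gave a $pd$ quartic on the
boundary of $\Sigma_{6,4}$ that is a sum of five squares with a common
complex root.

In this article both of Verchota's theorems are proved directly, with
no use of Gram matrices or of uniqueness of representation. The
quartic is
\begin{multline}\label{quartic}
f(u,v,x,y,z)=(ux)^2+(vx)^2+(u^2+v^2+x^2-z^2)^2\\
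+(y^2-yz)^2+\big(2(x+y)^2-z^2\big)^2 .
\end{multline}
It has only five variables, so it also settles the case $n=5$ left
open in \cite{Ver07}.

\begin{thm}\label{thm1}
There is a positive definite noncoercive form in $\Sigma_{n,4}$ for
every $n\geq5$.
\end{thm}

The version for cones \cite[Corollary 1.5]{Ver07} extends in the same
way.

\begin{cor}\label{cone}
For every $n\geq5$ there are quadratic forms
$p_1,\ldots,p_n\in\Real[x_1,\ldots,x_n]$ such that $\sum a_jp_j^2$ is
positive definite and noncoercive for all $a_1,\ldots,a_n>0$.
\end{cor}

The sextic is
\begin{multline}\label{sextic}
g(u,v,y,z)=(u^2+v^2)(u^2+v^2-z^2)^2+y^2(y^2-z^2)^2\\
+z^2\big(3z^2-2(u^2+v^2+y^2)\big)^2 .
\end{multline}

\begin{thm}\label{thm2}
There is a positive definite noncoercive form in $\Sigma_{n,6}$ for
every $n\geq4$.
\end{thm}

One argument serves for both. A representation \eqref{sos} is a
vector-valued form $\bQ=(q_1,\ldots,q_r)$ whose length is prescribed
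at each real point. A finite difference identity writes one value of
$\bQ$ in terms of several others, and the lengths are arranged so that
the triangle inequality is an equality. This forces $\bQ$ to be
constant on a circle, and a form that is constant on a circle vanishes
at the circle's complex points at infinity.

The ingredients have a history. The two difference identities are
Cayley--Bacharach relations. D. Hilbert \cite{Hil88} used such
relations to find nonnegative forms that are not $sos$, and
R. M. Robinson \cite{Rob73} worked with the configurations used here,
the vertices of a cube and the $3\times3$ grid; see \cite{Rez07}.
G. Blekherman \cite[Theorem 1.5]{Ble12} showed that the values of sums
of squares on such configurations are described by triangle
inequalities, and he used the relations to construct $pd$ forms on the
boundaries of $\Sigma_{4,4}$ and $\Sigma_{3,6}$. The restrictions of
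$f$ and $g$ to $v=0$ are of this kind. The second differs only in the
coefficients of its last square from an example of J. Capco and
C. Scheiderer \cite[Remarks 3.12]{CS19}. Replacing a squared variable
by $u^2+v^2$ is the device of Verchota's sextic, and the passage to
larger $n$ is his also. What is added here is the observation that
equality in the triangle inequality, as the configuration is rotated,
produces the complex root at once.

Sections \ref{setup} through \ref{cubic} contain the proofs and depend
on no outside result. Section \ref{remaining} deduces from
\cite{Ble12} that neither bound on $n$ can be lowered.

\section{A Euclidean setup}\label{setup}

Let $f$ be a form of degree $2d$ with a representation \eqref{sos}.
Neither the highest nor the lowest order terms of a sum of real
squares can cancel, so each $q_k$ is a form of degree $d$. The
representation will be written
$$f=|\bQ|^2\ \text{ on }\Real^n,\qquad \bQ=(q_1,\ldots,q_r),$$
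where $|\cdot|$ is the Euclidean length in $\Real^r$. The case of
equality in the triangle inequality is needed in the following shape.
\begin{equation}\label{triangle}
\parbox{.84\textwidth}{\textit{If a sum $\mathbf s$ of $m$ unit
vectors of $\Real^r$ has length $m$, then each of the unit vectors
equals $\mathbf s/m$.}}
\end{equation}

\begin{prop}\label{circle}
Let $\bQ$ be a vector of forms of degree $d\geq1$ in $n$ variables and
let $\mathbf b\in\Real^{n-2}$. If
$\bQ(\cos\theta,\sin\theta,\mathbf b)$ does not depend on
$\theta\in\Real$, then $\bQ(1,i,0,\ldots,0)=\mathbf 0$.
\end{prop}

\begin{proof}
Since
$$(\cos\theta,\sin\theta,\mathbf b)=\tfrac12e^{-i\theta}(1,i,\mathbf 0)
+(0,0,\mathbf b)+\tfrac12e^{i\theta}(1,-i,\mathbf 0),$$
the coefficient of $e^{-id\theta}$ in the trigonometric polynomial
$\bQ(\cos\theta,\sin\theta,\mathbf b)$ is
$2^{-d}\bQ(1,i,\mathbf 0)$. For a constant function this coefficient
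is zero.
\end{proof}

\section{A positive definite quartic in five variables}\label{five}

\begin{thm}\label{quarticthm}
The quartic $f$ of \eqref{quartic} is $pd$, and
$\bQ(1,i,0,0,0)=\mathbf 0$ for every representation $f=|\bQ|^2$.
\end{thm}

\begin{proof}
At a real zero of $f$ with $z=0$, the third and fourth squares give
$u=v=x=y=0$. When $z=1$ the first four squares vanish exactly at the
real points where
\begin{equation}\label{cube}
(u^2+v^2,\,x)\in\{(1,0),\,(0,1),\,(0,-1)\}\quad\text{and}\quad
y\in\{0,1\}.
\end{equation}
At these points $f=(2(x+y)^2-1)^2$. This equals $49$ when $x=y=1$, and
it equals $1$ in all other cases, since then $x+y\in\{-1,0,1\}$. By
homogeneity $f$ is $pd$.

Let $f=|\bQ|^2$, fix $\theta$, and put
$$\bP(t,x,y)=\bQ(t\cos\theta,\,t\sin\theta,\,x,\,y,\,1).$$
Because $\bP$ has degree at most $2$, the vector
$$\bP(0,1,y)+\bP(0,-1,y)-\bP(1,0,y)-\bP(-1,0,y)$$
is twice the difference of the coefficients of $x^2$ and $t^2$, and so
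does not depend on $y$. Equating its values at $y=1$ and $y=0$ gives
\begin{multline*}
\bP(0,1,1)=\bP(1,0,1)+\bP(-1,0,1)-\bP(0,-1,1)\\
+\bP(0,1,0)+\bP(0,-1,0)-\bP(1,0,0)-\bP(-1,0,0).
\end{multline*}
All eight values of $\bQ$ here are taken at points \eqref{cube}. Thus
the left side has length $7$ and the right side is a sum of $7$ unit
vectors. By \eqref{triangle}, $\bP(1,0,1)=\frac17\bP(0,1,1)$, that is,
$$\bQ(\cos\theta,\sin\theta,0,1,1)=\tfrac17\,\bQ(0,0,1,1,1).$$
The right side is independent of $\theta$, and Proposition
\ref{circle} applies.
\end{proof}

\begin{rem}
It is pointed out in \cite{Ver07} that the substitution
$t^2=u^2+v^2$ cannot yield an example in five variables from a quartic
that is even in each of four variables. There is no conflict with the
theorem. The substitution requires evenness in $t$ alone, and
$f(t,0,x,y,z)$ is even in none of $x$, $y$, $z$.
\end{rem}

\section{Proof of Theorem \ref{thm1}}\label{proof1}

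For $n\geq5$ the form
$$F=f(x_1,\ldots,x_5)+x_6^4+\cdots+x_n^4$$
is a $pd$ $sos$. Setting $x_6=\cdots=x_n=0$ in any representation
$F=|\bQ|^2$ gives a representation of $f$. Hence
$\bQ(1,i,0,\ldots,0)=\mathbf 0$ by Theorem \ref{quarticthm}, and $F$
is noncoercive. \qed

\begin{proof}[Proof of Corollary \ref{cone}]
Let $p_1,\ldots,p_5$ be the quadratics squared in \eqref{quartic} and
let $p_j=x_j^2$ for $j>5$, so that $F=\sum p_j^2$. Since $F$ is $pd$,
so is $\sum a_jp_j^2$. Suppose $\sum a_jp_j^2=\sum q_k^2$ and put
$\epsilon=1/\max a_j$. Then
$F=\sum\epsilon q_k^2+\sum(1-\epsilon a_j)p_j^2$ is an $sos$
representation of $F$. Therefore every $q_k$ vanishes at
$(1,i,0,\ldots,0)$.
\end{proof}

\section{A sextic in four variables}\label{cubic}

\begin{thm}\label{sexticthm}
The sextic $g$ of \eqref{sextic} is a $pd$ $sos$, and
$\bQ(1,i,0,0)=\mathbf 0$ for every representation $g=|\bQ|^2$.
\end{thm}

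\begin{proof}
Splitting the factor $u^2+v^2$ in the first term writes $g$ as a sum
of four squares. When $z=0$, $g=(u^2+v^2)^3+y^6$. When $z=1$ the first
two terms of \eqref{sextic} vanish exactly at the real points where
\begin{equation}\label{grid}
u^2+v^2\in\{0,1\}\quad\text{and}\quad y^2\in\{0,1\}.
\end{equation}
At these points $g=(3-2(u^2+v^2+y^2))^2$, which equals $9$ when
$u=v=y=0$ and $1$ in all other cases. By homogeneity $g$ is $pd$.

Let $g=|\bQ|^2$, fix $\theta$, and put
$$\bP(t,y)=\bQ(t\cos\theta,\,t\sin\theta,\,y,\,1).$$
Because $\bP$ has degree at most $3$, the second difference
$\bP(1,y)-2\bP(0,y)+\bP(-1,y)$ has degree at most $1$ in $y$. Its
value at $y=0$ is therefore the mean of its values at $y=\pm1$, which
says that
\begin{multline*}
4\bP(0,0)=2\bP(1,0)+2\bP(-1,0)+2\bP(0,1)+2\bP(0,-1)\\
-\bP(1,1)-\bP(1,-1)-\bP(-1,1)-\bP(-1,-1).
\end{multline*}
All nine values of $\bQ$ here are taken at points \eqref{grid}. Thus
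the left side has length $12$ and the right side is a sum of $12$ unit
vectors, counted with repetition. By \eqref{triangle},
$\bP(1,0)=\frac13\bP(0,0)$, that is,
$$\bQ(\cos\theta,\sin\theta,0,1)=\tfrac13\,\bQ(0,0,0,1).$$
Again Proposition \ref{circle} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The form $g(x_1,\ldots,x_4)+x_5^6+\cdots+x_n^6$ is a $pd$ $sos$. Any
representation $|\bQ|^2$ of it restricts to a representation of $g$,
so $\bQ(1,i,0,\ldots,0)=\mathbf 0$.
\end{proof}

\section{The remaining dimensions}\label{remaining}

Besides $\Sigma_{5,4}$, the cones $\Sigma_{4,4}$ and $\Sigma_{3,6}$
were left undecided in \cite{Ver07}. For these two the answer to
\eqref{question} is \textit{yes}, by the following result of
Blekherman \cite[Corollaries 1.3, 1.4, 2.3, Lemma 2.4 and
Theorem 2.7]{Ble12}. See also \cite[3.4 and 3.13]{CS19}, and
\cite[Section 6]{LV20} where the absence of common roots is noted.
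\vskip.1in

\textit{Let $(n,2d)$ be $(4,4)$ or $(3,6)$, and let $h$ be a positive
definite form on the boundary of $\Sigma_{n,2d}$. Then the forms
squared in any representation of $h$ lie in an $n$-dimensional space
$W$ of forms of degree $d$ with no common root in
$\mathbb C^n\setminus\{\mathbf 0\}$. Moreover $h$ is not a sum of
$n-1$ squares.}
\vskip.1in

The squared forms must span $W$, since a sum of squares drawn from a
space of dimension $n-1$ can be diagonalized to a sum of $n-1$
squares. So $h$ is coercive. If instead $h$ is interior to
$\Sigma_{n,2d}$, then $h-\epsilon\sum x_j^{2d}$ is an $sos$ for some
$\epsilon>0$. Then $h$ has a representation that uses all of the forms
$\sqrt{\epsilon}\,x_j^d$, and is again coercive. Finally, a $pd$
noncoercive quartic or sextic in fewer variables would give one in
$\Sigma_{4,4}$ or $\Sigma_{3,6}$ by the addition of pure powers, as in
Section \ref{proof1}. Together with Theorems \ref{thm1} and
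\ref{thm2} this shows:
\vskip.1in

\textit{Positive definite noncoercive forms exist in $\Sigma_{n,4}$ if
and only if $n\geq5$, and in $\Sigma_{n,6}$ if and only if $n\geq4$.}

\section{Final remark on elliptic operators}

With $f$ as in \eqref{quartic}, $f(\partial)$ is a fourth order
elliptic operator in $\Real^5$ with integer coefficients, and it is a
sum of squares. By Theorem \ref{quarticthm} and the Aronszajn--Smith
theorem, estimate \eqref{estimate} fails for every way of writing it
as $\sum q_k(\partial)^2$ with real constant coefficients. Nothing is
claimed here about integro-differential forms that are not sums of
squares. For those see \cite{Ver14}, where fourth order operators and
nonsmooth convex domains in $\Real^6$ are constructed that admit no
coercive form with constant coefficients at all.

\end{document}
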